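\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\oV{\overline V}
\newcommand\ps[1]{\langle #1\rangle}
\newcommand\proj[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\Large\textbf{Failure of Koopmans' theorem in three-dimensional Hartree-Fock insulators}
\end{center}

\begin{center}
\it Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the energy needed to add an electron to a three-dimensional solid, or to remove one, in Hartree-Fock theory. Perdew \emph{et al.} (\textit{Proc. Natl. Acad. Sci. USA} \textbf{114} (2017), 2801--2806) showed that these energies tend to the band edges in the thermodynamic limit, provided the extra charge is delocalized. We prove that this conclusion fails for every insulator, ordered or not. If the Fock operator has a gap $g$, orbital relaxation lowers both energies by at least $c\,g/\log^2(2+1/g)$, uniformly in the volume. In band insulators with an arbitrarily weak interaction, we also show that the extra particle is localized. For hybrid functionals, we prove that the fundamental gap is smaller than the band gap as soon as the fraction of exact exchange exceeds the inverse dielectric constant.
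\end{abstract}

\section{Introduction}
Most computations on solids report a band gap, which is a difference of two eigenvalues of a mean-field operator. The quantity of physical interest is a difference of ground state energies. We show here that in Hartree-Fock theory the two do not agree for an insulator, however large the sample.

A Hartree-Fock state of $N$ electrons is an orthogonal projector $\gamma$ of rank $N$. Let $E(N)$ be the lowest energy of such a state. A minimizer projects onto the first $N$ eigenfunctions of its own \emph{Fock operator} $H_\gamma$ \cite{LS}, and the eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ of this operator satisfy $\lambda_N<\lambda_{N+1}$ \cite{BLLS}. Koopmans \cite{Koopmans} observed that if an orbital is filled or emptied while the others are frozen, the energy changes by exactly the corresponding eigenvalue. Therefore
\begin{equation}
E(N+1)-E(N)\leq\lambda_{N+1},\qquad E(N-1)-E(N)\leq-\lambda_N.
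\label{koop}
\end{equation}
In particular the \emph{fundamental gap} $G$ is at most the \emph{band gap} $g$, where
$$G=E(N+1)+E(N-1)-2E(N),\qquad g=\lambda_{N+1}-\lambda_N.$$
In a molecule the inequalities \eqref{koop} are usually strict, because the other orbitals relax.

\medskip

For a solid, a classical argument says that the relaxation disappears. One extra particle, spread over the whole sample, changes the mean field by an infinitesimal amount, so that $G-g\to0$ in the thermodynamic limit. This is what we call \emph{Koopmans' theorem for solids}. The argument was given for Kohn-Sham theory by Williams and von Barth \cite{WvB}, and for functionals containing exact exchange by Perdew \emph{et al.} \cite{Perdew}; see also \cite{BO}. These works \emph{assume} that the extra charge is delocalized, and it is pointed out in \cite{Perdew} that there can be exceptions. Mori-S\'anchez, Cohen and Yang \cite{MCY} predicted that Hartree-Fock theory localizes the charge, arguing from a molecular crystal with infinite lattice constant and from computations on chains. Vl\v cek \emph{et al.} \cite{Vlcek} observed localized holes numerically in two polymers. To our knowledge it has remained open for which solids Koopmans' theorem holds, and in particular whether wide bands or a weak interaction are enough to ensure it.

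We answer this question for three-dimensional Hartree-Fock insulators. In every sufficiently large periodic box, with nuclei at positive density and no large voids, any minimizer satisfies
\begin{equation}
G\leq g-\frac{c\,g}{\log^2(2+1/g)},
\label{intro_main}
\end{equation}
where $c>0$ does not depend on the volume. Thus \emph{Koopmans' theorem can only become exact if the gap closes}. Neither the nuclei nor the minimizer are assumed to be ordered, and there is no small parameter.

We then show that weakly interacting band insulators have a unique neutral minimizer, which is periodic and uniformly gapped, whereas their charged minimizers contain a localized particle. Finally we consider hybrid functionals, in which only a fraction $\beta$ of the exchange term is kept. For a smooth periodic insulator with dielectric constant $\varepsilon$, we prove that $G<g$ whenever $\beta>1/\varepsilon$.

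The mechanism is that of Pekar's polaron \cite{Pekar}, with the other electrons playing the role of the medium as in \cite{Toyozawa}. Confining the extra particle to a ball of radius $R$ costs an energy of order $R^{-2}$, and polarizing the Fermi sea around it gains an energy of order $R^{-1}$. There is no self-repulsion to offset the gain, since the direct and exchange terms of one orbital cancel.

In the \emph{reduced model}, which has no exchange term, the self-repulsion is present and the addition and removal energies of a perfect insulator are the band edges \cite{CDL}. Lewin and Rougerie \cite{LR1,LR2} coupled this model to an extra particle which is distinguishable from the electrons of the crystal. They proved that it binds, and derived Pekar's functional when its mass is small. With exchange, Sok \cite{Sok} proved that an electron binds in the translation-invariant Dirac sea, at small coupling and with an ultraviolet cut-off. These are the closest rigorous results that we know.

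\section{Model and main results}
We work with spin-$1/2$ electrons in a cubic box with periodic boundary conditions. This is one of the two definitions of the bulk gap used in \cite{Perdew}. We do not treat the other one, which uses clusters with a free surface.

\subsection{Notation}
Let $\Lambda=\R^3/L\Z^3$ and $\Lambda^*=(2\pi/L)\Z^3$. For $x\in\Lambda$ we write $|x|$ for the distance to the origin. The kernel $A(x,y)$ of an operator on $L^2(\Lambda,\C^2)$ is a $2\times2$ matrix, with Hilbert-Schmidt norm $|A(x,y)|$, and its density is $\rho_A(x)=\tr_{\C^2}A(x,x)$. Given a function $f$, we denote by $f\circ A$ the operator with kernel $f(x-y)A(x,y)$.

The periodic Coulomb potential is
$$w(x)=\widehat w(0)+\frac{4\pi}{L^3}\sum_{k\in\Lambda^*\setminus\{0\}}\frac{e^{ik\cdot x}}{|k|^2},$$
the constant being fixed by $\min w=0$. It is of the form $L^{-1}w_1(x/L)$, where $w_1-|x|^{-1}$ is smooth on $[-1/2,1/2]^3$. Hence $0<\widehat w(0)\leq C/L$ and, for $x\in[-L/2,L/2]^3$ and $j=0,1,2$,
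\begin{equation}
|\nabla^jw(x)|\leq C|x|^{-1-j},\qquad\Big|\nabla w(x)+\frac x{|x|^3}\Big|\leq\frac C{L^2}.
\label{w}
\end{equation}
The direct and exchange forms are
\begin{align*}
D(f,f')&=\iint w(x-y)f(x)f'(y)\,dx\,dy,\\
X(A,A')&=\iint w(x-y)\tr_{\C^2}\big(A(x,y)^*A'(x,y)\big)\,dx\,dy.
\end{align*}
Both are positive semi-definite. We abbreviate $D(f)=D(f,f)$ and $X(A)=X(A,A)$.

\subsection{The Hartree-Fock functional}
The positive charge is a measure $m=b\,dx+\sum_jz_j\delta_{y_j}$, made of a constant background and of point nuclei. Either part may be absent. We also allow a real potential $v$. We assume that $N=m(\Lambda)$ is an integer and that, for some $K\geq1$,
\begin{equation}
\begin{gathered}
0\leq b\leq K,\qquad 0\leq z_j\leq K,\qquad|y_i-y_j|\geq K^{-1}\quad(i\neq j),\\
m\big(B(x,K)\big)\geq K^{-1}\quad\text{for all }x\in\Lambda,\qquad\|v\|_{C^2}\leq K.
\end{gathered}
\label{hyp}
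\end{equation}
This covers crystals, disordered solids and jellium. For a coupling constant $\alpha>0$, the energy and the Fock operator are
\begin{align*}
\cE(\gamma)&=\tr\Big(-\frac\Delta2+v-\alpha\,m*w\Big)\gamma+\frac\alpha2D(\rho_\gamma)-\frac\alpha2X(\gamma),\\
H_\gamma&=-\frac\Delta2+v+\alpha(\rho_\gamma-m)*w-\alpha\,w\circ\gamma.
\end{align*}
We denote by $E(n)$ the minimum of $\cE$ over orthogonal projectors of rank $n$. It is attained since $\Lambda$ is compact. As $X(\proj u)=D(|u|^2)$, we have Koopmans' identity
\begin{equation}
\cE(\gamma\pm\proj u)=\cE(\gamma)\pm\ps{u,H_\gamma u}.
\label{identity}
\end{equation}

We call \emph{aufbau solution} a projector $\gamma$ onto the first $N$ eigenfunctions of $H_\gamma$, such that $g=\lambda_{N+1}-\lambda_N>0$. Every minimizer for $E(N)$ is one \cite{LS,BLLS}. Indeed it commutes with $H_\gamma$, and replacing an occupied eigenfunction $\varphi_i$ by an empty one $\varphi_j$ changes the energy by $\lambda_j-\lambda_i$ minus the strictly positive Coulomb repulsion of $\varphi_i\wedge\varphi_j$.

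\subsection{Orbital relaxation and localization}
The following theorem is our main result.

\begin{thm}[Relaxation is uniform in the volume]\label{thm_main}
There are constants $c,C>0$, depending only on $K$ and $\alpha$, with the following property. Assume \eqref{hyp}, let $\gamma$ be an aufbau solution and set
$$\delta=\frac g{\log^2(2+1/g)}.$$
If $L\geq C(1+1/\delta)$, then
\begin{equation}
E(N+1)\leq\cE(\gamma)+\lambda_{N+1}-c\delta,\qquad E(N-1)\leq\cE(\gamma)-\lambda_N-c\delta.
\label{main}
\end{equation}
In particular $G\leq g-2c\delta$ when $\gamma$ is a minimizer.
\end{thm}

\begin{remark}
The inequalities \eqref{main} are unaffected if a constant is added to $w$, so they do not depend on a choice of Madelung correction. They also apply to gapped solutions computed with the lattice periodicity imposed, whether or not these are global minimizers.
\end{remark}

The next result describes how the classical argument breaks down.

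\begin{thm}[The charged minimizers]\label{thm_loc}
In the setting of Theorem \ref{thm_main}, let $\gamma$ be a minimizer for $E(N)$ and $\gamma'$ a minimizer for $E(N+\sigma)$, with $\sigma=\pm1$. Then
$$\|H_{\gamma'}-H_\gamma\|\geq c\delta.$$
Moreover $\sigma$ is an eigenvalue of $Q=\gamma'-\gamma$. If $\tr Q^2\leq M$, every normalized $u$ with $Qu=\sigma u$ satisfies
\begin{equation}
\sup_{y\in\Lambda}\int_{B(y,1)}|u|^2\geq c',
\label{localized}
\end{equation}
where $c'>0$ depends only on $K$, $\alpha$, $M$ and a lower bound on $g$.
\end{thm}

The function $u$ is the orbital of the extra electron or hole. So either the extra particle creates a diverging number of electron-hole pairs as $L\to\infty$, or it is localized. For the following class of crystals we can verify the gap condition and exclude the first alternative.

\begin{thm}[Weakly interacting band insulators]\label{thm_weak}
Let $v\in C^2(\R^3)$ be $\Z^3$-periodic, and assume that $-\Delta/2+v$ has a gap above its first $Z\geq1$ bands, counted with spin. Take $m=Z\,dx$. There exists $\alpha_0>0$ such that for each $0<\alpha\leq\alpha_0$ the following holds for all large integers $L$, with constants $c,c'>0$ independent of $L$.
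\begin{enumerate}
\item The minimizer for $E(N)$ is unique and $\Z^3$-periodic, and $g\geq c$.
\item We have $G\leq g-c$.
\item Every minimizer for $E(N\pm1)$ satisfies \eqref{localized}, and none is $\Z^3$-periodic.
\end{enumerate}
\end{thm}

\subsection{Hybrid functionals}\label{sec_hybrid}
In this subsection we work directly in $\R^3$, with $w(x)=1/|x|$ and $\widehat f(k)=\int fe^{-ik\cdot x}dx$. The crystal has an arbitrary lattice $\cL$, with dual lattice $\cL^*$. We choose units in which the unit cell has volume one and $\alpha=1$, and we call $m_e$ the electron mass.

Let $\cA$ be the algebra of operators whose kernel is smooth and is bounded, together with each of its derivatives, by a multiple of $(1+|x-y|)^{-n}$ for every $n$. Let $\cS\subset\cA$ be the ideal of operators with a Schwartz kernel. We write $j_A=(\rho_A^\uparrow,\rho_A^\downarrow,\nabla\rho_A^\uparrow,\nabla\rho_A^\downarrow)$ for the spin densities of $A$ and their gradients. A \emph{hybrid functional} is obtained on replacing $-X(\gamma)/2$ by $-\beta X(\gamma)/2+\int F(j_\gamma)$, where $0<\beta\leq1$ and $F$ is smooth on an open set $O\subset\R^8$.

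We \emph{assume} that the perfect crystal is a smooth insulator, in the following sense. It is described by an $\cL$-periodic projector $\gamma\in\cA$, with $j_\gamma(\R^3)\subset O$, such that
\begin{equation}
\gamma=\mathbf 1_{(-\infty,\mu)}(H),\qquad H=-\frac\Delta{2m_e}+V-\beta\,w\circ\gamma.
\label{GKS}
\end{equation}
Here $V$, the sum of the external, Hartree and semilocal potentials, is smooth and periodic, and $\mu$ lies in a gap of $H$ with edges $\Sigma_-<\Sigma_+$. As in \cite{CDL}, the energy of a perturbed state $\gamma+Q$ is measured relative to that of $\gamma$:
$$\cF(Q)=\tr(HQ)+\frac12D(\rho_Q)-\frac\beta2X(Q)+\int\big(F(j_\gamma+j_Q)-F(j_\gamma)-F'(j_\gamma)j_Q\big).$$
Let $I_\pm$ be the infimum of $\cF(Q)$ over all $Q\in\cS$ such that $\gamma+Q$ is an orthogonal projector, $j_{\gamma+Q}$ takes its values in $O$, and $\tr Q=\pm1$. The two gaps are now $G=I_++I_-$ and $g=\Sigma_+-\Sigma_-$.

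Next we recall the variational definition of the dielectric matrix. For anti-self-adjoint $a,a'\in\cS$, set $Q_a=[a,\gamma]$ and $r_a=\rho_{Q_a}$. This density is neutral and has the dipole moment $P(a)=\int x\,r_a(x)\,dx$. Define
\begin{align*}
B(a,a')&=\frac12\tr H\big([a,Q_{a'}]+[a',Q_a]\big)-\beta X(Q_a,Q_{a'})+\int F''(j_\gamma)(j_{Q_a},j_{Q_{a'}}),\\
\cH(a,a')&=\sum_{n\in\cL}B(a,a'_n)+4\pi\sum_{\ell\in\cL^*\setminus\{0\}}\frac{\overline{\widehat r_a(\ell)}\,\widehat r_{a'}(\ell)}{|\ell|^2},
\end{align*}
where $a_n$ is $a$ translated by $n$. The terms of both series decay faster than any power. The form $\cH(a,a)$ is the second variation of the energy per cell under the periodic rotation generated by $\sum_na_n$, at zero macroscopic field. The susceptibility $\kappa$ and the dielectric matrix $\varepsilon$ are given by
\begin{equation}
e\cdot\kappa e=\sup_a\big\{2\,e\cdot P(a)-\cH(a,a)\big\},\qquad\varepsilon=1+4\pi\kappa.
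\label{eps}
\end{equation}
We assume that the supremum is finite for all $e\in\R^3$. It is then a non-negative quadratic form in $e$; see Section \ref{sec_proof_hybrid}.

\begin{thm}[A dielectric criterion]\label{thm_hybrid}
Under the assumptions of this subsection, if
\begin{equation}
\beta>\frac1{4\pi}\int_{S^2}\frac{de}{e\cdot\varepsilon e},
\label{criterion}
\end{equation}
then $I_+<\Sigma_+$ and $I_-<-\Sigma_-$. In particular $G<g$.
\end{thm}

For an isotropic crystal, \eqref{criterion} reads $\beta\varepsilon>1$. The borderline value $\beta=1/\varepsilon$ is the one used in dielectric-dependent hybrids \cite{SGG}. For $\beta=1/4$, the fraction in the PBE0 functional used in \cite{Perdew}, the condition is $\varepsilon>4$. The influence of $\beta$ on self-trapping has been discussed heuristically within Pekar's model, see \cite{DLG}. We do not prove a converse to Theorem \ref{thm_hybrid}.

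\section{Proof of Theorem \ref{thm_main}}
Rescaling lengths by $\alpha$ changes $K$, and changes $\delta$ by a bounded factor, so we may take $\alpha=1$. The constants $c,C$ depend only on $K$, and $L$ is larger than such a constant. We write $H=H_\gamma$, $\rho=\rho_\gamma$ and
$$H=-\frac\Delta2+V-\cX,\qquad V=v+(\rho-m)*w,\qquad\cX=w\circ\gamma.$$
Note that $\cX\geq0$ because $\widehat w\geq0$. We call $\varphi_j$ the eigenfunctions of $H$ and set $\tau=\sum_{j\leq N}|\nabla\varphi_j|^2$. We often use the relations
\begin{equation}
|\gamma(x,y)|^2\leq\rho(x)\rho(y),\qquad\int|\gamma(x,y)|^2dy=\rho(x),
\label{kernel}
\end{equation}
and the local Hardy inequality
$$\int_{B(y,r)}\frac{|f(x)|^2}{|x-y|^2}\,dx\leq C_r\|f\|^2_{H^1(B(y,2r))}.$$
For $k\in\Lambda^*$ and an operator $A$, we set $A_k=e^{-ik\cdot x}Ae^{ik\cdot x}$.

\subsubsection*{Step 1. \textit{Splitting of the Coulomb potential.}}
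Fix a radial function $\theta\in C_c^\infty(B(0,2K))$ which is positive on $\overline{B(0,K)}$ and such that $\eta=\theta^2$ has integral one. By Newton's theorem, the function $|x|^{-1}-|x|^{-1}*\eta$ on $\R^3$ is non-negative and supported in $B(0,2K)$. Let $w_s$ be its periodization and $w_l=w-w_s$. Comparing Laplacians and mean values, we find $w_l=w*\eta-L^{-3}\int w_s$. The Fourier coefficients of $w_l$ therefore satisfy
\begin{equation}
\widehat w_l(p)=\frac{4\pi\widehat\eta(p)}{L^3|p|^2}\quad(p\neq0),\qquad|\widehat w_l(0)|\leq\frac CL,\qquad\sum_{p\in\Lambda^*}|\widehat w_l(p)|\leq C,
\label{wl}
\end{equation}
where $\widehat\eta(p)=\int_{\R^3}\eta\,e^{-ip\cdot x}dx$. In particular $w_l$ is bounded, and
\begin{equation}
w_l\circ A=\sum_{p\in\Lambda^*}\widehat w_l(p)A_p,\qquad\|w_l\circ A\|\leq C\|A\|.
\label{boost}
\end{equation}
We introduce the averaged potential $\oV=(\rho-m)*w_l$. By neutrality,
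\begin{equation}
\oV=(\rho-m)*w*\eta,\qquad-\Delta\oV=4\pi(\rho-m)*\eta,
\label{poisson}
\end{equation}
and \eqref{hyp} gives $c\leq m*\eta\leq C$. The Fock operator takes the form
\begin{equation}
H=-\frac\Delta2+v-m*w_s+\oV+\big(\rho*w_s-w_s\circ\gamma\big)-w_l\circ\gamma.
\label{split}
\end{equation}
From \eqref{kernel} and the Cauchy-Schwarz inequality we have $\pm w_s\circ\gamma\leq\rho*w_s$. From \eqref{hyp} and Hardy's inequality we have $\|(m*w_s)f\|\leq C\|f\|_{H^1}$. Consequently
\begin{equation}
H\geq-\frac\Delta4+\oV-C.
\label{lower}
\end{equation}

\subsubsection*{Step 2. \textit{Bounds independent of the volume.}}
We now apply the maximum principle to $\oV$. This way of obtaining uniform bounds is classical for Thomas-Fermi type models \cite{CLL}.

\begin{lemma}\label{lem_bounds}
We have $g\leq C$, $\|\oV-\lambda_N\|_\infty\leq C$ and $H-\lambda_{N+1}\geq-\Delta/4-C$. Moreover
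\begin{equation}
\|(1-\Delta)\gamma\|+\|\varphi_{N+1}\|_{H^2}+\|\rho\|_\infty+\sup_x\int_{B(x,1)}\tau\leq C,
\label{upper}
\end{equation}
and, for all $x\in\Lambda$ and $C\leq r\leq L/4$,
\begin{equation}
\int_{B(x,r)}\rho\geq cr^3.
\label{thick}
\end{equation}
\end{lemma}

\begin{proof}
We first bound $\oV$ from below. Let $x_0$ be a minimum point of $\oV$ and suppose that $M=\lambda_{N+1}-\oV(x_0)\geq0$. By \eqref{poisson}, $\rho*\eta(x_0)\leq m*\eta(x_0)\leq C$. For $p\in\R^3$, let $f_p$ be the normalized spin-up function $\theta(x-x_0)e^{ip\cdot(x-x_0)}$. Plancherel's formula gives
$$\int_{\R^3}\ps{f_p,\gamma f_p}\,dp\leq(2\pi)^3\rho*\eta(x_0)\leq C,$$
so $\ps{f_p,\gamma f_p}\leq1/2$ for some $|p|\leq C$. The operator $H-\lambda_{N+1}$ commutes with $\gamma$ and is non-negative on $\ker\gamma$. Hence \eqref{lower} implies $H-\lambda_{N+1}\geq-(M+C)\gamma$. On the other hand $\cX\geq0$ and $\ps{f_p,Vf_p}\leq\oV(x_0)+K$. We obtain
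$$-\frac{M+C}2\leq\ps{f_p,(H-\lambda_{N+1})f_p}\leq C-M,$$
that is, $M\leq C$. In all cases $\oV\geq\lambda_{N+1}-C$, and \eqref{lower} gives the stated lower bound on $H$. In particular $g\leq\lambda_{N+1}-\lambda_1\leq C$.

Next let $0\leq\chi\leq1$ be a smooth function equal to one on $B(x,2K)$ and supported in $B(x,4K)$, with $|\nabla\chi|\leq C$. We insert \eqref{split} in the inequality
$$\sum_{j\leq N}\ps{\chi^2\varphi_j,(H-\lambda_N)\varphi_j}\leq0.$$
By \eqref{kernel}, the term in parentheses in \eqref{split} contributes
$$\iint\chi(y)^2w_s(y-z)\big(\rho(y)\rho(z)-|\gamma(y,z)|^2\big)\,dy\,dz\geq0,$$
and the last term of \eqref{split} contributes at least $-C\int\chi^2\rho$. Since $\operatorname{Re}\ps{\chi^2\varphi,-\Delta\varphi}=\|\nabla(\chi\varphi)\|^2-\|\varphi\nabla\chi\|^2$, we get
\begin{equation}
\frac14\sum_{j\leq N}\|\nabla(\chi\varphi_j)\|^2+\int\chi^2(\oV-\lambda_N)\rho\leq C\int_{B(x,4K)}\rho.
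\label{local}
\end{equation}
The Lieb-Thirring inequality \cite{LT} states that $\tr(-\Delta\Gamma)\geq c\int\rho_\Gamma^{5/3}$ for $0\leq\Gamma\leq1$ on $L^2(\R^3,\C^2)$. We apply it to $\Gamma=\chi\gamma\chi$ and use $\oV-\lambda_N\geq-C$. For $n=\max_x\int_{B(x,2K)}\rho$, this gives $n^{5/3}\leq Cn$. Thus $n\leq C$, and \eqref{local} gives the bound on $\tau$. It also follows that $|\Delta\oV|\leq C$.

Now let $x_1$ be a maximum point of $\oV$. The function $\oV(x_1)-\oV$ is non-negative, vanishes at $x_1$ and has a bounded Laplacian. By Harnack's inequality it is at most $C$ on $B(x_1,4K)$. Also $\rho*\eta(x_1)\geq m*\eta(x_1)\geq c$, so $\int\chi^2\rho\geq c$ for $x=x_1$. Hence \eqref{local} gives $\oV(x_1)\leq\lambda_N+C$.

By Hardy's inequality and the local bounds just proved, $\rho*w_s\leq C$. Thus \eqref{split} shows that $H-\lambda_N$ differs from $-\Delta/2-m*w_s$ by an operator of norm at most $C$, and therefore
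$$\|(1-\Delta)f\|\leq C\|(H-\lambda_N)f\|+C\|f\|.$$
This bounds the first two terms of \eqref{upper}. It implies $\gamma\leq C(1-\Delta)^{-2}$, hence $\rho\leq CL^{-3}\sum_{k\in\Lambda^*}(1+|k|^2)^{-2}\leq C$.

Finally, let $0\leq\chi_r\leq1$ be equal to one on $B(x,r/4)$ and supported in $B(x,r/2)$, with $|\Delta\chi_r|\leq Cr^{-2}$. For $r\geq4K$, \eqref{poisson} gives
$$\int_{B(x,r)}\rho\geq\int\chi_r\,\rho*\eta=\int\chi_r\,m*\eta-\frac1{4\pi}\int(\oV-\lambda_N)\Delta\chi_r\geq cr^3-Cr,$$
which proves \eqref{thick}.
\end{proof}

\subsubsection*{Step 3. \textit{Dependence of the exchange operator on the momentum.}}
We set $\omega(s)=s\log(2+1/s)$, which is an increasing function. For a periodic state, Ghimenti and Lewin \cite[Lemma 2]{GL} showed that the exchange operator is H\"older continuous in the Bloch momentum, by moving the difference onto the Coulomb kernel. We use their argument for the first bound below. The gap then allows us to control second differences.

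\begin{lemma}\label{lem_exchange}
For $k\in\Lambda^*$ with $0<|k|\leq1$, we have
\begin{gather*}
\|\cX_k-\cX\|\leq C\omega(|k|),\qquad\|\gamma_k-\gamma\|\leq\frac Cg\,\omega(|k|),\\
\|\cX_k+\cX_{-k}-2\cX\|\leq\frac Cg\,\omega(|k|)^2.
\end{gather*}
\end{lemma}

\begin{proof}
The kernel of $\gamma$ is bounded, and $w_s$ is integrable with bounded support. By Schur's test, $w_s\circ\gamma$ contributes at most $C|k|$ to the first difference and $C|k|^2$ to the second. This is sufficient because $g\leq C$.

For the long-range part, \eqref{boost} gives $(w_l\circ\gamma)_k=\sum_p\widehat w_l(p-k)\gamma_p$. We set
$$d_1(p)=\widehat w_l(p-k)-\widehat w_l(p),\qquad d_2(p)=\widehat w_l(p-k)+\widehat w_l(p+k)-2\widehat w_l(p).$$
Since $|k|\geq2\pi/L$, \eqref{wl} shows that $\sum_{|p|\leq2|k|}(|d_1(p)|+|d_2(p)|)\leq C|k|$. For $|p|>2|k|$, Taylor's formula gives
$$|d_1(p)|\leq\frac{C|k|}{L^3|p|^3(1+|p|)},\qquad|d_2(p)|\leq\frac{C|k|^2}{L^3|p|^4}.$$
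Hence $\sum_p|d_1(p)|\leq C\omega(|k|)$, which proves the first bound.

We have
\begin{equation}
H_k-H=-ik\cdot\nabla+\frac{|k|^2}2-(\cX_k-\cX),
\label{Hk}
\end{equation}
so $\|(H_k-H)\gamma\|\leq C\omega(|k|)$ by \eqref{upper}. Since $H_k\geq\lambda_{N+1}$ on $\ker\gamma_k$ and $H\leq\lambda_N$ on $\Ran\gamma$, we can write
$$(1-\gamma_k)\gamma=\int_0^\infty e^{-sH_k}(1-\gamma_k)(H_k-H)e^{sH}\gamma\,ds,$$
and this operator has norm at most $C\omega(|k|)/g$. The second bound follows from $\gamma-\gamma_k=(1-\gamma_k)\gamma-\gamma_k(1-\gamma)$ and $\|\gamma_k(1-\gamma)\|=\|(1-\gamma_{-k})\gamma\|$.

As $g\leq C$, we deduce that $\|\gamma_p-\gamma\|\leq Cg^{-1}\min(1,\omega(|p|))$ for all $p\neq0$. Using $\sum_pd_2(p)=0$, we conclude that
\begin{align*}
\Big\|\sum_pd_2(p)\gamma_p\Big\|&\leq\sum_p|d_2(p)|\,\|\gamma_p-\gamma\|\\
&\leq\frac Cg|k|\,\omega(2|k|)+\frac Cg|k|^2\int_{|k|}^\infty\frac{\min(1,\omega(s))}{s^2}\,ds\leq\frac Cg\,\omega(|k|)^2.\qedhere
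\end{align*}
\end{proof}

\subsubsection*{Step 4. \textit{Wave packets at the edges of the gap.}}
Electrons and holes are treated together. For $\sigma=1$ we set $\lambda=\lambda_{N+1}$, $\varphi=\varphi_{N+1}$ and $\Pi=1-\gamma$. For $\sigma=-1$ we set $\lambda=\lambda_N$, $\varphi=\varphi_N$ and $\Pi=\gamma$. The operator $\sigma(H-\lambda)$ is non-negative on $\Ran\Pi$ and at most $-g$ on $\ker\Pi$. Therefore
\begin{equation}
g(1-\Pi)\leq|H-\lambda|\leq\sigma(H-\lambda)+\frac2g(H-\lambda)^2.
\label{abs}
\end{equation}

\begin{lemma}\label{lem_packet}
For each $0<\epsilon<1$ there is a constant $C_\epsilon$ such that the following holds. If $3\leq R\leq L$ and $gR\geq C_\epsilon\log R$, there exist $y\in\Lambda$ and a normalized $u\in\Ran\Pi$ with $\|u\|_{H^1}\leq C$ and
$$\int_{B(y,R)}|u|^2\geq1-\epsilon,\qquad|\ps{u,Hu}-\lambda|\leq C_\epsilon\frac{\log^2R}{gR^2}.$$
\end{lemma}

\begin{proof}
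Let $A\geq1$, to be chosen in terms of $\epsilon$. Set $n=\lceil AL/R\rceil$ and
$$S=\{k\in\Lambda^*:\ \max_i|k_i|\leq2\pi n/L\},\qquad f(x)=|S|^{-1/2}\sum_{k\in S}e^{ik\cdot x}.$$
On $S$ we have $|k|\leq CA/R$. Since $g\leq C$, this is at most one if $C_\epsilon$ is large enough.

The function $|f|^2$ is a product of three Fej\'er kernels, each of mean one and bounded by $L^2/(4(2n+1)x_i^2)$. Hence $L^{-3}\int_{|x|\geq R}|f|^2\leq3/(2A)$. The functions $\psi_y=f(\cdot-y)\varphi$ are all non-zero and satisfy
$$\int_\Lambda\|\psi_y\|^2\frac{dy}{L^3}=1,\qquad\int_\Lambda\Big(\int_{|x-y|\geq R}|\psi_y(x)|^2dx\Big)\frac{dy}{L^3}\leq\frac3{2A}.$$
Using \eqref{abs} and $H\varphi=\lambda\varphi$, we find
\begin{align*}
\int_\Lambda\ps{\psi_y,|H-\lambda|\psi_y}\frac{dy}{L^3}&=\frac1{|S|}\sum_{k\in S}\ps{\varphi,|H_k-\lambda|\varphi}\\
&\leq\frac1{|S|}\sum_{k\in S}\Big(\sigma\ps{\varphi,(H_k-H)\varphi}+\frac2g\|(H_k-H)\varphi\|^2\Big).
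\end{align*}
As $S=-S$, the first term only involves $H_k+H_{-k}-2H$. By \eqref{Hk}, \eqref{upper} and Lemma \ref{lem_exchange}, the right side is at most $e_R:=C_A\log^2R/(gR^2)$.

Combining the three averages, we can choose $y$ so that $\psi=\psi_y/\|\psi_y\|$ satisfies
$$\ps{\psi,|H-\lambda|\psi}\leq2e_R,\qquad\int_{|x-y|\geq R}|\psi|^2\leq\frac3A.$$
By \eqref{abs}, $\|(1-\Pi)\psi\|^2\leq2e_R/g\leq2C_A/C_\epsilon^2$. We take $A$ large, then $C_\epsilon$ large, and set $u=\Pi\psi/\|\Pi\psi\|$. This function has the required mass in $B(y,R)$, and
$$|\ps{u,Hu}-\lambda|=\ps{u,|H-\lambda|u}\leq4e_R\leq g.$$
The bound in $H^1$ follows from the lower bound on $H$ in Lemma \ref{lem_bounds}.
\end{proof}

\subsubsection*{Step 5. \textit{Polarization of the Fermi sea.}}
We displace slightly the electrons contained in a ball of radius $R$ next to the wave packet. The constants in this step do not depend on the gap.

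\begin{lemma}\label{lem_polar}
There exist $\epsilon,t_0>0$, depending only on $K$, such that for $C\leq R\leq L/C$ and $y\in\Lambda$ one can find unitary operators $U_t$, $0<|t|\leq t_0$, with the following properties. The projector $\gamma^t=U_t\gamma U_t^*$ satisfies
\begin{equation}
|\cE(\gamma^t)-\cE(\gamma)|\leq Ct^2R^3.
\label{cost}
\end{equation}
If $u\in H^1$ is normalized and $\int_{B(y,R)}|u|^2\geq1-\epsilon$, then
\begin{equation}
\frac{\ps{U_tu,H_{\gamma^t}U_tu}-\ps{u,Hu}}t\leq-cR+C\|u\|_{H^1}^2.
\label{gain}
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1=(1,0,0)$ and $B=B(y+4Re_1,R)$, and let $r_0>0$ be small. Choose a smooth function $0\leq\zeta\leq1$, supported in $B$, which vanishes within a distance $r_0$ of the nuclei. We require that $\zeta=1$ at the points of $B(y+4Re_1,R/2)$ whose distance to the nuclei exceeds $2r_0$. The other points of this smaller ball occupy a volume at most $Cr_0^3R^3$. By \eqref{thick} and $\rho\leq C$, we can fix $r_0$ in terms of $K$ so that
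\begin{equation}
\int\rho\,\zeta\geq cR^3,\qquad\|\zeta\|_{C^2}\leq C.
\label{zeta}
\end{equation}
For $t_0$ small, $\Phi_t(x)=x+t\zeta(x)e_1$ is a diffeomorphism of $\Lambda$ which distorts distances by a factor at most $2$. It fixes every point outside $\supp\zeta$, hence it maps $\supp\zeta$ onto itself. With $J_t=\det D\Phi_t$, we define
$$(U_tf)(\Phi_t(x))=J_t(x)^{-1/2}f(x).$$
We write $\rho_t$ for the density of $\gamma^t$ and $W_t=(\rho_t-\rho)*w$. The proof relies on four estimates.

(a) A change of variables gives
$$\|\nabla U_tf\|^2=\int\Big|(D\Phi_t)^{-T}\Big(\nabla f-\frac f2\nabla\log J_t\Big)\Big|^2.$$
The first two derivatives of this expression in $t$ are bounded by $C\int_B(|\nabla f|^2+|f|^2)$.

(b) By Lemma \ref{lem_bounds}, the function $V-v-\lambda_N=\oV-\lambda_N+(\rho-m)*w_s$ and its Laplacian $4\pi(b-\rho)$ are bounded at distance more than $r_0/2$ from the nuclei. Interior elliptic estimates give $|\nabla V|\leq C$ on $\supp\zeta$ and $\int_{\supp\zeta}|\nabla^2V|\leq CR^3$. Therefore
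$$|V(\Phi_t(x))-V(x)|\leq C|t|,\qquad\int\big|V(\Phi_t(x))-V(x)-t\zeta\,\partial_1V(x)\big|\,dx\leq Ct^2R^3.$$

(c) Let $h(x)=\min(|x|^{-1},|x|^{-2})$. From \eqref{w} and $|\zeta(x)-\zeta(x')|\leq C\min(1,|x-x'|)$ we get, for $j=1,2$,
$$\big|\partial_t^j\,w\big(\Phi_t(x)-\Phi_t(x')\big)\big|\leq Ch(x-x')\big(\mathbf 1_B(x)+\mathbf 1_B(x')\big).$$
Moreover $\int h(x-x')|\gamma(x,x')|\,dx'\leq\|h\|_2\,\rho(x)^{1/2}\leq C$ by \eqref{kernel}.

(d) For any $\phi\in W^{1,1}(\Lambda)$,
\begin{equation}
\int\phi\,(\rho_t-\rho)=\int_0^tds\int\rho(x)\zeta(x)\,\partial_1\phi(\Phi_s(x))\,dx.
\label{transport}
\end{equation}
For $\phi\in H^1$ this is at most $C|t|R^{3/2}\|\nabla\phi\|_2$. We take $\phi=W_t$ and use $\|\nabla W_t\|_2^2=4\pi D(\rho_t-\rho)$. This gives $D(\rho_t-\rho)\leq Ct^2R^3$.

\smallskip

To prove \eqref{cost}, we write
\begin{align*}
\cE(\gamma^t)-\cE(\gamma)={}&\frac12\sum_{j\leq N}\big(\|\nabla U_t\varphi_j\|^2-\|\nabla\varphi_j\|^2\big)\\
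&+\int\big(V(\Phi_t(x))-V(x)\big)\rho(x)\,dx+\frac12D(\rho_t-\rho)\\
&-\frac12\iint\big(w(\Phi_t(x)-\Phi_t(x'))-w(x-x')\big)|\gamma(x,x')|^2\,dx\,dx'.
\end{align*}
By (a)--(d) and \eqref{upper}, this differs from a linear function $at$ by at most $Ct^2R^3$. On the other hand, with $f_j=U_t\varphi_j-\varphi_j$, the same quantity equals
$$\sum_{j\leq N}\ps{f_j,(H-\lambda_j)f_j}+\frac12D(\rho_t-\rho)-\frac12X(\gamma^t-\gamma).$$
Since $\varphi_j\in H^2$, we have $\|f_j\|_{H^1}=O(t)$. The last expression is thus $O(t^2)$ as $t\to0$ at fixed $L$. Hence $a=0$, and \eqref{cost} follows.

We turn to \eqref{gain}. We have $H_{\gamma^t}=-\Delta/2+V+W_t-w\circ\gamma^t$. The exchange term of $U_tu$ is obtained from that of $u$ on replacing $w(x-x')$ by $w(\Phi_t(x)-\Phi_t(x'))$. So (a), (b), (c) and Schur's test give
$$\Big|\ps{U_tu,H_{\gamma^t}U_tu}-\ps{u,Hu}-\int W_t(\Phi_t(z))|u(z)|^2dz\Big|\leq C|t|\,\|u\|_{H^1}^2.$$
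By \eqref{transport} with $\phi=w(\cdot-z)$,
$$\frac{W_t(z)}t=\frac1t\int_0^tds\int\rho(x)\zeta(x)\,\partial_1w(\Phi_s(x)-z)\,dx.$$
In view of \eqref{w}, this is at most $CR$ for every $z$. If $z\in B(y,R)$, then $\Phi_t(z)=z$, and $\Phi_s(x)-z\in B(4Re_1,2R)$ for $x\in\supp\zeta$. On the latter ball \eqref{w} gives $\partial_1w\leq-cR^{-2}$, because $R\leq L/C$. By \eqref{zeta}, $W_t(z)/t\leq-cR$ for these $z$. Thus
$$\frac1t\int W_t(\Phi_t(z))|u(z)|^2dz\leq-cR(1-\epsilon)+CR\epsilon,$$
and it suffices to fix $\epsilon$ small.
\end{proof}

\subsubsection*{Step 6. \textit{Choice of the radius.}}
Let $\epsilon$ be as in Lemma \ref{lem_polar}. We set $\ell=\log(2+1/g)$ and $R=A/\delta=A\ell^2/g$, where $A\geq3$ is a large constant. Since $g\leq C$, we have $R\geq cA$. Also $\log R\leq\log A+3\ell$ and $\ell\geq\log2$, so that
\begin{equation}
\frac{\log^2R}{gR}\leq C\frac{\log^2A}A.
\label{small}
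\end{equation}
Lemmas \ref{lem_packet} and \ref{lem_polar} therefore apply when $A$ is large and $L\geq CA/\delta$.

Take $u$ and $y$ from Lemma \ref{lem_packet}, and $t=\sigma sR^{-2}$ with $0<s\leq t_0$. Then $U_t(\gamma+\sigma\proj u)U_t^*$ is a projector of rank $N+\sigma$. By \eqref{identity}, \eqref{cost} and \eqref{gain},
\begin{align*}
E(N+\sigma)&\leq\cE(\gamma^t)+\sigma\ps{U_tu,H_{\gamma^t}U_tu}\\
&\leq\cE(\gamma)+\sigma\lambda+\frac1R\Big(-cs+Cs^2+\frac{Cs}R+C\frac{\log^2R}{gR}\Big).
\end{align*}
We first fix $s$ so that $-cs+Cs^2\leq-cs/2$. By \eqref{small}, we can then fix $A$ so that the parenthesis is at most $-cs/4$. As $1/R=\delta/A$, Theorem \ref{thm_main} is proved.\qed

\section{Proof of Theorems \ref{thm_loc} and \ref{thm_weak}}
Let $\gamma$ be an aufbau solution and $\lambda_N<\mu<\lambda_{N+1}$. If $\gamma+Q$ is a projector, then $Q^2=(1-\gamma)Q(1-\gamma)-\gamma Q\gamma$. Therefore
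\begin{equation}
\cE(\gamma+Q)-\cE(\gamma)-\mu\tr Q=\tr\big(|H_\gamma-\mu|Q^2\big)+\frac\alpha2D(\rho_Q)-\frac\alpha2X(Q).
\label{relative}
\end{equation}
The Hardy and Cauchy-Schwarz inequalities give, for $L\geq1$,
\begin{equation}
X(Q)\leq C\big(\tr Q^2\big)^{1/2}\big(\tr(1-\Delta)Q^2\big)^{1/2}.
\label{hardy}
\end{equation}
When $\gamma+Q$ is a minimizer for $E(N\pm1)$, the left side of \eqref{relative} is at most $g$, by \eqref{identity}.

\subsubsection*{Step 1. \textit{The orbital of the extra particle.}}
We prove Theorem \ref{thm_loc}. The equation $Qu=\sigma u$ means that $u\in\Ran\gamma'\cap\ker\gamma$ if $\sigma=1$, and that $u\in\ker\gamma'\cap\Ran\gamma$ if $\sigma=-1$. It has a non-zero solution by a count of dimensions.

For a normalized solution, $\gamma'-\sigma\proj u$ is a projector of rank $N$. With $\lambda$ as in \eqref{abs}, it follows from \eqref{identity} and Theorem \ref{thm_main} that
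$$\sigma\ps{u,H_{\gamma'}u}\leq E(N+\sigma)-E(N)\leq\sigma\lambda-c\delta\leq\sigma\ps{u,H_\gamma u}-c\delta.$$
This proves that $\|H_{\gamma'}-H_\gamma\|\geq c\delta$. It also gives
\begin{equation}
c\delta\leq\alpha\big|D(\rho_Q,|u|^2)-X(Q,\proj u)\big|\leq\alpha\big(D(\rho_Q)^{1/2}+X(Q)^{1/2}\big)D(|u|^2)^{1/2}.
\label{self}
\end{equation}

Assume now that $\tr Q^2\leq M$. Lemma \ref{lem_bounds} gives $g\leq C$ and $1-\Delta\leq C(|H_\gamma-\mu|+1)$. By \eqref{relative} and \eqref{hardy}, the quantities $\tr(1-\Delta)Q^2$, $D(\rho_Q)$ and $X(Q)$ are then bounded in terms of $K$, $\alpha$ and $M$. So is $\|u\|_{H^1}$, since $\proj u\leq Q^2$. Hence \eqref{self} bounds $D(|u|^2)$ from below. On the other hand, for every $r\geq1$, Hardy's inequality gives
$$D(|u|^2)\leq\sup_y\int w(x-y)|u(x)|^2dx\leq\frac Cr+C\|u\|_{H^1}\sup_y\|u\|_{L^2(B(y,r))}.$$
Taking $r$ large and covering $B(y,r)$ by unit balls, we obtain \eqref{localized}.\qed

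\subsubsection*{Step 2. \textit{The neutral state at weak coupling.}}
We turn to Theorem \ref{thm_weak}. In this step the constants depend only on $v$ and $Z$. Let $\mu$ be the middle of the gap of $h=-\Delta/2+v$ and let $2d$ be its width. By Bloch theory, $h$ has on $\Lambda$ exactly $N=ZL^3$ eigenvalues below $\mu$, and none in $(\mu-d,\mu+d)$.

For a $\Z^3$-periodic self-adjoint operator $W$ with $\|W\|\leq d/2$, the projector $\gamma_W=\mathbf 1_{(-\infty,\mu)}(h+W)$ is periodic and has rank $N$. Set $\|S\|_*=\|(1-\Delta)S(1-\Delta)\|$. We have $\|\gamma_W\|_*\leq C$. Cauchy's formula and the resolvent identity give
$$\|\gamma_W-\gamma_{W'}\|_*\leq C\|W-W'\|,$$
since each of the two resolvents absorbs one factor $1-\Delta$.

Now $|S(x,y)|\leq C\|S\|_*$. Splitting $w=w_s+w_l$ and using Schur's test and \eqref{boost}, we get $\|w\circ S\|\leq C\|S\|_*$. If $f$ is $\Z^3$-periodic with mean zero, then $f*w$ is the convolution of $f$ with $w_1$ over one cell, so $\|f*w\|_\infty\leq C\|f\|_\infty$. It follows that
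$$W\longmapsto\alpha(\rho_{\gamma_W}-Z)*w-\alpha\,w\circ\gamma_W$$
is a contraction of the set of such operators $W$, for $\alpha\leq\alpha_0$ with $\alpha_0$ independent of $L$. Its fixed point gives a periodic aufbau solution $\gamma$ with $H_\gamma=h+W$ and $g\geq d$.

To see that $\gamma$ is the minimizer we follow the stability argument of \cite{BBHS}. The operator $|H_\gamma-\mu|$ is bounded from below by $d/2$ and by $-\Delta/2-C$, hence by $c(1-\Delta)$. After decreasing $\alpha_0$, \eqref{relative} and \eqref{hardy} give
\begin{equation}
\cE(\gamma+Q)-\cE(\gamma)-\mu\tr Q\geq\frac c2\tr Q^2
\label{coercive}
\end{equation}
for every projector $\gamma+Q$ of finite energy. The case $\tr Q=0$ proves the first assertion of Theorem \ref{thm_weak}.

\subsubsection*{Step 3. \textit{The charged states at weak coupling.}}
Fix $0<\alpha\leq\alpha_0$. Assumption \eqref{hyp} holds with $K$ independent of $L$, and $\delta$ is an increasing function of $g\geq d$. So the second assertion follows from Theorem \ref{thm_main}.

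For a charged minimizer $\gamma+Q$, \eqref{coercive} and $g\leq C$ give $\tr Q^2\leq M$ with $M$ independent of $L$. Hence \eqref{localized} holds. If $Q$ were periodic, the density $\rho_{Q^2}\geq|u|^2$ would be periodic too. Then \eqref{localized} would give $\tr Q^2\geq c\,c'L^3$, which is impossible for large $L$.\qed

\section{Proof of Theorem \ref{thm_hybrid}}\label{sec_proof_hybrid}
We replace the displacement of Lemma \ref{lem_polar} by a slow modulation of the optimal periodic response. The resulting dielectric energy has the same form as in the macroscopic limit of the reduced model \cite{LR1}. We fix $\sigma=\pm1$ and write $\Sigma=\Sigma_\pm$ accordingly, with $\Pi$ as in \eqref{abs}. All estimates are for $R\to\infty$, the other data being fixed.

\subsubsection*{Step 1. \textit{The wave packet.}}
The kernel of $\cX=w\circ\gamma$ is bounded by a function of $x-y$ which is integrable against any polynomial. The Bloch fibers of $H$ therefore have a compact resolvent which depends continuously on the quasi-momentum. So there is a Bloch wave $\varphi$ with $H\varphi=\Sigma\varphi$, which we normalize so that the periodic function $|\varphi|^2$ has mean one. Since $[\partial_i,w\circ\gamma]=w\circ[\partial_i,\gamma]$, elliptic regularity shows that $\varphi$ and all its derivatives are bounded.

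Let $f$ be real, radial and normalized in $L^2$, with $\widehat f\in C_c^\infty$. We set
$$\nu=f^2,\qquad f_R=R^{-3/2}f(\cdot/R),\qquad\psi=f_R\varphi.$$
Then $\|\psi\|=1$ for large $R$, and $\psi$ is bounded in every Sobolev space. Using $\|f_R(\cdot+z)-f_R\|\leq C|z|/R$, we find that $(H-\Sigma)\psi=[H,f_R]\varphi$ is $O(R^{-1})$ in $L^2$, and that
\begin{align*}
\ps{\psi,(H-\Sigma)\psi}={}&\frac1{2m_e}\int|\nabla f_R|^2|\varphi|^2\\
&+\frac\beta2\iint\big(f_R(x)-f_R(y)\big)^2\varphi(x)^*\cX(x,y)\varphi(y)\,dx\,dy
\end{align*}
is $O(R^{-2})$. By \eqref{abs}, the Schwartz function $u=\Pi\psi/\|\Pi\psi\|$ satisfies
\begin{equation}
\ps{u,Hu}=\Sigma+O(R^{-2}),\qquad\|u-\psi\|=O(R^{-1}).
\label{packet2}
\end{equation}
Since $u$ is bounded in $H^{16}$, interpolation gives $\|u-\psi\|_{H^4}=O(R^{-3/4})$.

\subsubsection*{Step 2. \textit{Expansion of the energy.}}
Fix anti-self-adjoint operators $a^1,a^2,a^3\in\cS$ and real functions $s_1,s_2,s_3$ with $\widehat s_i\in C_c^\infty$. We define
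$$A=R^{-2}\sum_{i=1}^3\sum_{n\in\cL}s_i(n/R)\,a^i_n,\qquad Q=e^A\big(\gamma+\sigma\proj u\big)e^{-A}-\gamma.$$
Both operators belong to $\cS$, $\gamma+Q$ is a projector and $\tr Q=\sigma$.

Let $\|T\|_{(p)}$ be the Schatten $p$-norm of $(1-\Delta)^2T(1-\Delta)^2$. These norms satisfy H\"older's inequality, and $\|\gamma\|_{(\infty)}<\infty$. By Schur's test, $\|A\|_{(\infty)}=O(R^{-2})$ and $\|A\|_{(2)}=O(R^{-1/2})$. Expanding the exponentials, we obtain in the norm $\|\cdot\|_{(1)}$
\begin{equation}
Q=\sigma\proj u+Q_A+\frac12[A,Q_A]+O(R^{-2})=Q_0+O(R^{-3/4}),
\label{Q}
\end{equation}
where $Q_0=\sigma\proj\psi+Q_A$. Since $\tr(HQ_A)=0$, \eqref{packet2} gives
$$\tr(HQ)=\sigma\Sigma+\frac12\tr H[A,Q_A]+O(R^{-2}).$$

The four seminorms $D(\rho_T)^{1/2}$, $X(T)^{1/2}$, $\|j_T\|_2$ and $\|j_T\|_\infty$ are bounded by $C\|T\|_{(1)}$, as one checks on operators of rank one. At $T=Q_0$ they are all $O(R^{-1/2})$; for the first one this is shown in \eqref{direct} below. By \eqref{Q}, the state $Q$ is admissible for large $R$. Up to an error $o(R^{-1})$, we may replace the semilocal term by its quadratic part, and $Q$ by $Q_0$ in all the quadratic terms.

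Next, $X(\proj\psi)=D(|\psi|^2)$ and $\|j_{\proj\psi}\|_2=O(R^{-3/2})$. Also $|Q_A(x,y)|\leq CR^{-2}(1+|x-y|)^{-4}$, so that $X(\proj\psi,Q_A)=O(R^{-2})$. Altogether,
\begin{equation}
2\big(\cF(Q)-\sigma\Sigma\big)=B(A,A)+D(\sigma|\psi|^2+r_A)-\beta D(|\psi|^2)+o(R^{-1}).
\label{expansion}
\end{equation}

The form $B$ is invariant under lattice translations and $B(a^i,a^j_n)$ is summable in $n$. The convergence of Riemann sums therefore gives
$$R\,B(A,A)\longrightarrow\sum_{i,j}\Big(\sum_{n\in\cL}B(a^i,a^j_n)\Big)\int s_is_j.$$
For the direct terms, write $|\varphi|^2=\sum_{\ell\in\cL^*}c_\ell e^{i\ell\cdot x}$, with $c_0=1$. By Poisson's formula, the Fourier transform of $\sigma|\psi|^2+r_A$ is supported at the points $\ell+p/R$, with $\ell\in\cL^*$ and $p$ in a fixed compact set. At such a point it equals
$$\sigma c_\ell\,\widehat\nu(p)+R\sum_j\widehat s_j(p)\,\widehat r_{a^j}(\ell+p/R).$$
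For $\ell=0$ we have $R\,\widehat r_a(p/R)=-ip\cdot P(a)+O(|p|^2/R)$. Dominated convergence yields
\begin{multline}
R\,D(\sigma|\psi|^2+r_A)\longrightarrow D\Big(\sigma\nu-\sum_jP(a^j)\cdot\nabla s_j\Big)\\
+4\pi\sum_{i,j}\sum_{\ell\neq0}\frac{\overline{\widehat r_{a^i}(\ell)}\,\widehat r_{a^j}(\ell)}{|\ell|^2}\int s_is_j,
\label{direct}
\end{multline}
and in the same way $R\,D(|\psi|^2)\to D(\nu)$. Inserting these limits in \eqref{expansion}, we see that $2R(\cF(Q)-\sigma\Sigma)$ converges to
$$\Xi=D\big(\sigma\nu-\operatorname{div}(\mathsf Ps)\big)+\int s\cdot\mathsf Hs-\beta D(\nu),$$
where $s=(s_1,s_2,s_3)$, $\mathsf P_{ij}=P_i(a^j)$ and $\mathsf H_{ij}=\cH(a^i,a^j)$.

\subsubsection*{Step 3. \textit{Optimization of the response.}}
Since the supremum in \eqref{eps} is finite, the form $\cH$ is non-negative and each component $P_i$ is continuous for the associated seminorm. Let $b^i$ represent $P_i$ in the corresponding real Hilbert space. Then \eqref{eps} is the quadratic form of the matrix $\kappa_{ij}=\cH(b^i,b^j)=P_i(b^j)$. By approximating each $b^i$, we can choose the $a^i$ so that $\mathsf P$ and $\mathsf H$ are as close to $\kappa$ as we wish.

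The expression $\Xi$ is continuous in $\mathsf P$, in $\mathsf H$ and in $s\in L^2(\R^3,\R^3)$. It is therefore enough to make it negative with $\mathsf P=\mathsf H=\kappa$ and some real $s\in L^2$. We take
$$\widehat s(k)=-4\pi i\sigma\,\frac{\widehat\nu(k)\,k}{k\cdot\varepsilon k}.$$
Using $k\cdot\varepsilon k=|k|^2+4\pi k\cdot\kappa k$ and the fact that $\nu$ is radial, we compute
$$\Xi=\frac{4\pi}{(2\pi)^3}\int|\widehat\nu(k)|^2\Big(\frac1{k\cdot\varepsilon k}-\frac\beta{|k|^2}\Big)dk=\Big(\frac1{4\pi}\int_{S^2}\frac{de}{e\cdot\varepsilon e}-\beta\Big)D(\nu).$$
This is negative by \eqref{criterion}. Hence $\cF(Q)<\sigma\Sigma$ for suitable $a^i$, $s_i$ and large $R$, which proves Theorem \ref{thm_hybrid}.\qed

\end{document}
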